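\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}
\newcommand{\Z}{\mathbb{Z}}

\title{A note on minimal diagrams of positive braid knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct positive braid knots none of whose minimal crossing diagrams is positive. This answers a question of Stoimenow. More strongly, for any $k$ and $m$ there are infinitely many hyperbolic positive braid knots such that every diagram with at most $k$ negative crossings exceeds the crossing number by at least $m$.
\end{abstract}

\maketitle

\section{Introduction}

A knot diagram is \emph{positive} if it has no negative crossing, and a knot is \emph{braid positive} if it has a positive diagram which is a closed braid. We write $c(D)$ and $s(D)$ for the numbers of crossings and of Seifert circles of a diagram $D$, and $c(K)$, $g(K)$, $b(K)$ for the crossing number, the genus and the braid index of a knot $K$. A diagram $D$ of $K$ is \emph{minimal} if $c(D)=c(K)$.

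Positive braid diagrams are often minimal. Seifert's algorithm and Yamada's inequality $b(K)\leq s(D)$ \cite{Ya} give
\begin{equation}
\label{eqn:general}
c(K)\geq 2g(K)-1+b(K),
\end{equation}
and a positive braid with $b(K)$ strands attains this bound. By \cite{FW}, this applies to every positive braid that contains a full twist, in particular to torus knots.

For positive knots in general the situation is mixed. Reduced alternating diagrams of positive knots are positive \cite{Na}, but Stoimenow found a positive knot of crossing number $11$ with no positive minimal diagram \cite{St}. In the same paper he found braid positive knots that are not closures of positive braids with $b(K)$ strands. Since a braid with fewer strands may well be longer, these examples leave open the following.

\begin{question}[{\cite[Question 1]{St}}]
Does a braid positive knot always have a minimal diagram which is a closed positive braid, or at least one which is positive?
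\end{question}

To our knowledge neither version has been answered. In this note we show that both fail, even if one tolerates a bounded number of negative crossings and a bounded error in the crossing number.

\begin{theorem}
\label{theorem:main}
For any integers $k\geq 0$ and $m\geq 1$, there are infinitely many hyperbolic braid positive knots $K$ such that every diagram $D$ of $K$ with at most $k$ negative crossings satisfies
\[ c(D)\geq c(K)+m. \]
In particular, every minimal diagram of $K$ has more than $k$ negative crossings.
\end{theorem}

\begin{remark}
The knots are closures of explicit positive braids $\beta_n$ for all sufficiently large $n$. For $k=0$ and $m=1$ these braids have $472$ strands. Our argument does not tell how large $n$ must be.
\end{remark}

A positive diagram satisfies $c(D)=2g(K)-1+s(D)$ \cite{Cr}. Comparing this with (\ref{eqn:general}), we get the following.

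\begin{corollary}
For any $m$ there is a hyperbolic braid positive knot $K$ all of whose positive diagrams have at least $b(K)+m$ Seifert circles.
\end{corollary}

By Ozawa's theorem \cite{Oz}, a reduced positive diagram of a composite knot is a composite diagram. Thus, for a knot $K$ in Theorem \ref{theorem:main}, a positive diagram of the connected sum of $q$ copies of $K$ has at least $q(c(K)+1)$ crossings. This sum is braid positive and has crossing number at most $qc(K)$, so the excess can grow linearly.

\begin{corollary}
There are $\varepsilon>0$ and infinitely many braid positive knots $K$ such that $c(D)\geq(1+\varepsilon)c(K)$ for every positive diagram $D$ of $K$.
\end{corollary}

The examples are made from a wide bundle of $a$ strands that goes twice around the braid axis, with its two laps tied together at a few places. A flype removes the self-crossing of the bundle and saves $a$ crossings, at a cost that does not depend on $a$. To see that a positive diagram cannot make this saving, we first use hyperbolic geometry to show that the diagram is a drawing of a certain directed graph. In a positive diagram, disjoint directed cycles with linking number zero do not cross at all. This leaves so little freedom that the non-planarity of $K_{3,3}$ forces almost every strand of the bundle to cross itself.

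\section{Proof}

\subsection{Review of known results}

We collect the results that will be used. The first is due to Hanani and Tutte.

\begin{theorem}[\cite{Ha,Tu}]
\label{theorem:HT}
In every generic drawing of $K_{3,3}$ in the plane, some two edges without a common endpoint cross.
\end{theorem}

A compact $3$-manifold with torus boundary is \emph{hyperbolic} if its interior has a complete hyperbolic metric of finite volume. Besides the JSJ decomposition, Thurston's hyperbolization of Haken manifolds and Mostow--Prasad rigidity, we need the following two theorems.

\begin{theorem}[Thurston \cite{Th}]
\label{theorem:filling}
Let $M_n$ be obtained from a hyperbolic manifold $M$ by Dehn filling on a fixed set of boundary tori. Assume that on each of these tori, no slope is used for infinitely many $n$. Then for large $n$, $M_n$ is hyperbolic and the union of the cores is isotopic to a union of geodesics whose lengths tend to zero. The lengths of all other primitive closed geodesics are bounded below by a positive constant.
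\end{theorem}

\begin{theorem}[Adams \cite{Ad}]
\label{theorem:Adams}
A properly embedded incompressible pair of pants in an orientable hyperbolic manifold is isotopic to a totally geodesic one.
\end{theorem}

We also use that the torus link $T(3,t)$ has signature\footnote{Our sign convention is that positive knots have positive signature.} $4t/3+O(1)$ \cite{GLM} and nullity at most $2$. Hence, on a connected Seifert surface of $T(3,t)$ with first Betti number $2t-2$, the negative index of the symmetrized Seifert form tends to infinity with $t$.

\begin{definition}
A \emph{disk system} for an oriented knot $K$ is a family of disjoint disks, each of which meets $K$ transversely in two points of the same sign. Collapsing each disk to a point turns $K$ into a directed $4$-valent spatial graph, the \emph{graph of the disk system}.
\end{definition}

A set of crossings of a diagram $D$ determines a disk system. At each of these crossings we take a small vertical disk through the overcrossing and undercrossing points, which both strands pierce in the same direction. Then $D$ is a drawing of the graph of this system, with the chosen crossings as its vertices. At a positive crossing, inserting a negative half twist along the disk amounts to the oriented smoothing.

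\subsection{Construction of the knots}

Fix $k$ and $m$. Put $r=11(2k+1)$, and take an even integer
\begin{equation}
\label{eqn:a}
a\geq r(2r-1)+k+m+4.
\end{equation}
We consider the following braid words on $2a$ strands:
\[ A=\prod_{i \text{ odd}}\sigma_i,\qquad B=\prod_{i \text{ even},\ i\neq a}\sigma_i,\qquad W=(AB)^{a}\,\sigma_a\,(AB)^{a}. \]
Let $\tau$ be the positive permutation braid, with $a^2$ crossings, in which the strands at positions $1,\ldots,a$ pass in parallel over the other $a$ strands.

Let $V$ be the set of (occurrences of) letters in the word $W^r$. Let $S\subset V$ consist of the letters $\sigma_1,\ldots,\sigma_{a-1}$ in the first factor $AB$. For $n\geq 1$, we define the positive braid $\beta_n$ by raising, in the word $W^r\tau$, each letter in $S$ to the power $2n+1$ and each letter in $V\setminus S$ to the power $2n$. Let $K_n$ be its closure and $\ell_n$ its length.

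If one crossing is smoothed for each letter in $S$, we get a link $L_n$ with $a$ components. The $j$-th component runs once at position $j$ and once at position $a+j$, and it has exactly one self-crossing, which lies in $\tau$. The $a-1$ smoothed crossings join consecutive components, so $K_n$ is a knot. If $\lambda_n$ denotes the sum of the pairwise linking numbers of $L_n$, then
\begin{equation}
\label{eqn:length}
\ell_n=(a-1)+2\lambda_n+a.
\end{equation}

The next lemma uses a flype with weighted strands, of the kind that appears in \cite{BM}.

\begin{lemma}
\label{lemma:flype}
$c(K_n)\leq \ell_n-a+r(2r-1)$.
\end{lemma}

\begin{proof}
Draw the closed braid so that position $1$ is innermost. Let $Q$ be a disk in the plane consisting of the central region and of the part of the diagram at positions $1,\ldots,a$ outside $\tau$, with the $r$ powers of $\sigma_a$ left outside $Q$. The circle $\partial Q$ meets the diagram in $2a$ consecutive points adjacent to $\tau$, and in two more points for each power of $\sigma_a$. We view $Q$ as a rectangle with the former $2a$ points on the top and the latter $2r$ points on the bottom.

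Each strand of $\tau$ has exactly one end on the top of $Q$. Read in the direction away from $Q$, and with orientations ignored, these strands form the braid $\tau^{-1}$. Now turn the tangle in $Q$ over, by the rotation through $\pi$ about the axis running from the top to the bottom that inserts the half twist $\Delta_{2a}$ at the top. The braid $\Delta_{2a}\tau^{-1}$ consists of two copies of $\Delta_a$ side by side, so the $a^2$ crossings of $\tau$ are replaced by $a(a-1)$ crossings. At the bottom we get a half twist on $2r$ strands, with $r(2r-1)$ crossings. The number of crossings elsewhere does not change.
\end{proof}

For $v\in V$, let $E_v$ be a small disk transverse to the two strands of the twist region corresponding to $v$, and let $\gamma_v=\partial E_v$. Let $\Gamma$ be the graph of this disk system. It does not depend on $n$, since it is obtained from the closure of $W^r\tau$ by turning every letter of $W^r$ into a vertex. Similarly, the exterior $M$ of the link $K_n\cup\bigcup_v\gamma_v$ does not depend on $n$. The following is proved in Appendix.

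\begin{lemma}
\label{lemma:M}
\begin{itemize}
\item[(i)] $M$ is hyperbolic.
\item[(ii)] Let $\{E'_v\}$ be any disk system for $K_n$ with $\partial E'_v=\gamma_v$. After an isotopy preserving the link, for each $v$ either $E'_v=E_v$, or $E_v\cup E'_v$ bounds a ball that meets $K_n$ in two arcs, each joining $E_v$ to $E'_v$. These balls are mutually disjoint and meet no other disk of the two systems.
\end{itemize}
\end{lemma}

By Theorem \ref{theorem:filling}, $K_n$ is hyperbolic for large $n$. The knots $K_n$ are distinct because $2g(K_n)=\ell_n-2a+1$.

We fix some terminology for $\Gamma$. The $r$ copies of $W$ are called \emph{blocks}. The directed cycle $U_j$ that runs at the positions $j$ and $a+j$ is called the $j$-th \emph{lane} $(1\leq j\leq a)$. Each edge lies in exactly one lane. An edge is \emph{upper} (resp.\ \emph{lower}) if it contains an overstrand (resp.\ understrand) of $\tau$. An upper edge leads from position $j$ to position $a+j$, and a lower edge from $a+j$ to $j$. We will use three observations.

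\begin{itemize}
\item[(a)] For any positions $p,p'$, there is a directed path across a block that enters at $p$, leaves at $p'$, and uses only positions between $p$ and $p'$. Indeed, in each factor $(AB)^a$ one can move monotonically between any two positions in the same half, and at the vertex $\sigma_a$ one can pass to the other half.
\item[(b)] Two directed paths across a block have no common vertex if every position used by one exceeds every position used by the other by at least $2$.
\item[(c)] Two disjoint directed cycles have linking number zero if both avoid the lower edges, or if both avoid the upper edges. Indeed, they do not cross in the closure of $W^r\tau$.
\end{itemize}

\subsection{Proof of Theorem \ref{theorem:main}}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
We show that for large $n$, every diagram $D$ of $K_n$ with at most $k$ negative crossings satisfies
\begin{equation}
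\label{eqn:goal}
c(D)\geq \ell_n-k-4.
\end{equation}
By Lemma \ref{lemma:flype} and (\ref{eqn:a}), this gives $c(D)\geq c(K_n)+m$. We may assume that $c(D)\leq\ell_n$.

\begin{claim}
\label{claim:key}
If $n$ is large, then every diagram $D$ of $K_n$ with at most $k$ negative crossings and $c(D)\leq\ell_n$ has distinct positive crossings $x_v$ $(v\in V)$ with the following properties.
\begin{itemize}
\item[(A)] When each $x_v$ is regarded as the vertex $v$, $D$ is a drawing of the directed graph $\Gamma$.
\item[(B)] Disjoint directed cycles have the same linking number in $D$ as in $\Gamma$.
\item[(C)] Smoothing the crossings $x_v$ $(v\in S)$ gives a link whose components run along the lanes $U_1,\ldots,U_a$, and whose pairwise linking numbers add up to $\lambda_n$.
\end{itemize}
\end{claim}

We postpone the proof of Claim \ref{claim:key} to the next subsection.

For each negative crossing of $D$, choose an edge of $\Gamma$ through it and call this edge \emph{bad}. A lane is \emph{good} if it contains no bad edge, and a block is \emph{good} if it contains no endpoint of a bad edge. All crossings between edges that are not bad are positive. So by (B) we have:
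\begin{itemize}
\item[$(*)$] If two disjoint directed cycles of $\Gamma$ contain no bad edge and have linking number zero, then they do not cross in $D$.
\end{itemize}

At most $2k$ blocks are not good. Since $r=11(2k+1)$, there are eleven consecutive good blocks, which we number $0,1,\ldots,10$. Let $p$ and $q$ be the smallest and the largest indices of good lanes. There are at least $a-k-4$ good lanes $U_j$ with
\[ p+2\leq j\leq q-2. \]
We show that each of them crosses itself in $D$.

Fix such a $j$. For $h\in\{2,5,8\}$, consider the subword $B\sigma_aA$ in the middle of the block $h$. It contains each $\sigma_i$ exactly once, and its vertices $\sigma_j,\sigma_{j+1},\ldots,\sigma_{a+j-1}$ form an undirected path $P_h$. This path meets $U_j$ exactly in its two endpoints, one on each lap of $U_j$. Its edges have positions $j+1,\ldots,a+j-1$.

Along $U_j$ the six endpoints appear in the cyclic order $P_2,P_5,P_8,P_2,P_5,P_8$. Therefore
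\[ U_j\cup P_2\cup P_5\cup P_8 \]
is a subdivision of $K_{3,3}$. Its nine branches are the three paths $P_h$, four \emph{short arcs} of $U_j$ which run from block $2$ to block $5$ or from block $5$ to block $8$, and two \emph{long arcs} of $U_j$ which run from block $8$ through $\tau$ to block $2$. By Theorem \ref{theorem:HT}, two disjoint branches cross in $D$. Thus it is sufficient to show that $P_h$ does not cross any branch $Y$ disjoint from it.

Let $e$ be an edge of $P_h$ and let $\xi$ be its position, so that $j<\xi<a+j$. We use (a) to build directed cycles, with the understanding that a cycle keeps its position in every block where no move is specified. Let $Z$ be the cycle that starts at the position $a+p$, moves to $p$ in block $0$, moves to $\xi$ in block $h-1$, and returns to $p$ in block $h+1$. It closes up through an upper edge, and it contains $e$. We look for a cycle $Z'$ that contains $Y$ and is disjoint from $Z$.

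\medskip
\noindent
\underline{\bf Case 1: $Y$ is another path $P_{h'}$, or a short arc}

\smallskip
Here we treat each edge $e'$ of $Y$ separately. It lies on the segment of some constant position $\eta$, with $j\leq\eta\leq a+j$, across the blocks $h',\ldots,h''$, where $h'\leq h''$ belong to $\{2,5,8\}$ and $h\notin[h',h'']$. Let $Z'$ start at the position $a+q$, move to $\eta$ in block $h'-1$, return to $a+q$ in block $h''+1$, and move to $q$ in block $10$. It closes up through an upper edge, and it contains $e'$.

The intervals $[h-1,h+1]$ and $[h'-1,h''+1]$ are disjoint and contained in $[1,9]$. Hence in every block one of the following holds:
\begin{itemize}
\item[--] $Z'$ stays at $a+q$, and $Z$ uses only positions at most $a+j-1$;
\item[--] $Z$ stays at $p$, and $Z'$ uses only positions at least $j$.
\end{itemize}
By (b), $Z$ and $Z'$ are disjoint, and by (c) their linking number is zero. Each of their edges lies in a good lane or has an endpoint in a good block. So by $(*)$, $e$ does not cross $e'$.

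\medskip
\noindent
\underline{\bf Case 2: $Y$ is the long arc containing an upper edge}

\smallskip
In this case $h=5$. Let $Z'$ start at the position $a+j$, move to $a+q$ in block $3$, and move to $j$ in block $7$. It closes up through an upper edge, and it contains $Y$.

Up to and including block $0$, $Z'$ stays at $a+j$ and $Z$ uses only positions at most $a+p$. In all later blocks, one of the two alternatives of Case 1 holds. Hence $Z$ and $Z'$ are disjoint, and as before $e$ does not cross $Y$.

\medskip
\noindent
\underline{\bf Case 3: $Y$ is the long arc containing a lower edge}

\smallskip
The reflection $i\mapsto 2a+1-i$ of positions induces an automorphism of the directed graph $\Gamma$. It preserves each block, reverses the order of the lanes, and exchanges upper and lower edges. We apply the construction of Case 2 to the reflected data and reflect back. This gives disjoint directed cycles through $e$ and $Y$ that contain neither a bad edge nor an upper edge. By (c) and $(*)$, $e$ does not cross $Y$.

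\medskip
We conclude that at least $a-k-4$ lanes cross themselves in $D$. By (C), the diagram obtained by smoothing $a-1$ crossings of $D$ has at least $2\lambda_n$ crossings between different components, and at least $a-k-4$ self-crossings. By (\ref{eqn:length}),
\[ c(D)\geq (a-1)+2\lambda_n+(a-k-4)=\ell_n-k-4, \]
which is (\ref{eqn:goal}).
\end{proof}

\subsection{Proof of Claim \ref{claim:key}}

By a \emph{run} in a diagram we mean a tangle of the form $\sigma_1^t$ $(t\geq 1)$ on two parallel strands. The next lemma bounds the number of twist regions by the signature defect. A relation of this kind appears, for sufficiently complicated positive braids, in \cite{BDL}.

\begin{lemma}
\label{lemma:runs}
Let $D$ be a diagram of $K_n$ with at most $k$ negative crossings and $c(D)\leq\ell_n$. Then the positive crossings of $D$ can be partitioned into runs whose number is bounded independently of $n$ and $D$.
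\end{lemma}

\begin{proof}
First, $s(D)\leq c(D)-2g(K_n)+1\leq 2a$.

On the canonical Seifert surface of $\beta_n$, consider the curves through two consecutive bands of one of the twist regions $v\in V$. They span an orthogonal sum of root lattices of type $A$, which is positive definite of rank $\ell_n-a^2-|V|$. Hence the signature of $K_n$ is at least $\ell_n-2a^2-2|V|$. The canonical Seifert surface of $D$ has first Betti number at most $\ell_n$, so the negative index of its symmetrized Seifert form is at most $a^2+|V|$.

Let $C$ be a Seifert circle of $D$. Label each positive crossing on $C$ by the other Seifert circle at that crossing. Suppose that the cyclic sequence of labels contains $(C'C'')^t$ as a subsequence, where $C'\neq C''$ and $t\geq 2$. By planarity, $C'$ and $C''$ lie on opposite sides of $C$. The three Seifert disks and these $2t$ bands then form a Seifert surface of the closure of $(\sigma_1\sigma_2)^t$, with first Betti number $2t-2$. Its negative index is also at most $a^2+|V|$, so $t$ is bounded.

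Since there are fewer than $2a$ labels, the label changes only a bounded number of times along $C$. Therefore, with a bounded number of exceptions, a positive crossing between $C$ and $C'$ is followed on both circles by a positive crossing between $C$ and $C'$. The crossings between $C$ and $C'$ appear in the same cyclic order on the two circles, so these two successors coincide. Thus the crossing and its successor cobound a bigon and can be put in the same run.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:key}]
Assume that for infinitely many $n$ there is a diagram $D_n$ for which the claim fails. By Lemma \ref{lemma:runs}, after passing to a subsequence, every $D_n$ is obtained from a fixed diagram of a knot $J$ by adding positive full twists to a fixed set of runs, and the number of full twists added to each of these runs tends to infinity. Encircle each of these runs by a small unknotted circle. The circles form an unlink, and each has linking number $2$ with $J$.

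For a set $\mathcal{C}$ of these circles, let $M'$ be the exterior of $J\cup\mathcal{C}$. Consider the following condition:
\begin{itemize}
\item[$(**)$] The exterior of the link $K_n\cup\mathcal{C}$ drawn on $D_n$ is homeomorphic to $M'$, in such a way that the meridian of each $\gamma\in\mathcal{C}$ goes to a slope $-1/t_\gamma(n)$ on $\gamma$, with $t_\gamma(n)\to\infty$.
\end{itemize}
The set of all the circles satisfies $(**)$. Take a minimal set $\mathcal{C}$ that satisfies $(**)$. Then no two circles in $\mathcal{C}$ have longitudes that cobound an annulus in $M'$. Otherwise, twisting along the annulus would transfer the full twists of one circle to the other, and the first circle could be omitted.

\medskip
\noindent
\underline{\bf Step 1: $M'$ is hyperbolic}

\smallskip
The linking numbers show that $M'$ is irreducible. Filling $M'$ along the slopes in $(**)$ gives the exterior of $K_n$, which is hyperbolic for large $n$. We examine what this filling does to a JSJ piece $X$ of $M'$ when $n$ is large. A hyperbolic piece remains hyperbolic. A Seifert fibered piece has planar base, because it lies in $S^3$, and its numbers of boundary tori and of exceptional fibers add up to at least three.

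Suppose that $X$ is Seifert fibered, and that the fiber is not the longitude of any circle of $\mathcal{C}$ adjacent to $X$. Then each filling adds an exceptional fiber. So the filled piece has incompressible boundary and is not $T^2\times I$.

Suppose next that the fiber is the longitude of a circle $\gamma\in\mathcal{C}$ adjacent to $X$. Then two regular fibers have linking number zero in $S^3$. Recall that two parallel copies of the $(u,v)$-curve on the boundary of a solid torus in $S^3$ have linking number $uv$. Hence $X$ has no exceptional fiber. Also $X$ is not adjacent to $J$, because a fiber has linking number $\pm2$ with $J$, and $(\pm2,0)$ is not primitive. If $X$ were adjacent to another circle $\gamma'\in\mathcal{C}$, then the fiber would be the longitude of $\gamma'$, since $\gamma$ and $\gamma'$ have linking number zero. This contradicts the minimality of $\mathcal{C}$. Thus $X$ has at least two JSJ tori on its boundary, and the filled piece again has incompressible boundary.

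It follows that every JSJ torus of $M'$ is incompressible in the exterior of $K_n$, and hence boundary parallel there. If such a torus existed, the piece adjacent to $J$ would become $T^2\times I$ after filling, which we have excluded. So $M'$ has only one piece. It is not Seifert fibered, because it has hyperbolic fillings.

\medskip
\noindent
\underline{\bf Step 2: Identifying the graph}

\smallskip
We apply Theorem \ref{theorem:filling} to both $M$ and $M'$. For a small fixed $\varepsilon$ and large $n$, each of $\bigcup_v\gamma_v$ and $\mathcal{C}$ is isotopic, in the complement of $K_n$, to the union of the closed geodesics of length less than $\varepsilon$. By Mostow--Prasad rigidity, there is an orientation preserving homeomorphism of $S^3$ that takes the link $K_n\cup\mathcal{C}$ drawn on $D_n$ to $K_n\cup\bigcup_v\gamma_v$.

Choose a crossing $x_v$ in the run of $D_n$ whose circle is sent to $\gamma_v$. These crossings determine a disk system $\{E'_v\}$ with $\partial E'_v=\gamma_v$, to which Lemma \ref{lemma:M} (ii) applies. Replacing $E_v$ by $E'_v$ only moves the vertex $v$ along its two incoming edges or along its two outgoing edges. This does not change the abstract directed graph, so (A) holds.

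Of two disjoint cycles, at most one meets the ball between $E_v$ and $E'_v$. Hence their linking number does not change, which gives (B).

Finally, compare the insertion of a negative half twist along $E_v$ with the same insertion along $E'_v$. The two resulting links agree outside the ball. Inside the ball they are $2$-string tangles that connect the same endpoints and have the same signed number of crossings between the two strings. So their components correspond to each other and have the same linking numbers. Doing this for all $v\in S$ gives (C).

Thus $D_n$ satisfies the claim for large $n$, a contradiction.
\end{proof}

\section*{Appendix: Proof of basic properties of $M$}

\subsection*{Connectivity of the graph}

A \emph{cut} of a graph is the set of edges between a non-empty proper set of vertices and its complement. The \emph{star} of a vertex is the set of edges incident to it.

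\begin{lemma}
\label{lemma:cut}
Every cut of $\Gamma$ has at least four edges, and a cut with four edges is the star of a vertex. In particular, $\Gamma$ has no loops and no multiple edges.
\end{lemma}

\begin{proof}
Let $\Gamma_0$ be the graph constructed in the same way with the letters $\sigma_a$ omitted. As an abstract graph it is the projection of the closed $a$-braid
\[ \big((\sigma_1\sigma_3\cdots\sigma_{a-1})(\sigma_2\sigma_4\cdots\sigma_{a-2})\big)^{4ar}. \]
Its planar dual has two poles and the vertices $(i,t)$, where $1\leq i\leq a-1$, $t\in\Z/8ar\Z$ and $i+t$ is odd. The vertex $(i,t)$ is joined to the vertices $(i\pm1,t\pm1)$. One pole is joined to all $(1,t)$, and the other to all $(a-1,t)$. This dual graph has no cycle of length less than four, and each cycle of length four surrounds a single vertex of $\Gamma_0$. Since minimal cuts correspond to cycles of the dual, the assertion holds for $\Gamma_0$.

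We get $\Gamma$ from $\Gamma_0$ by repeating the following operation $r$ times: take two edges with no common endpoint, and identify their midpoints to a new vertex $w$. A cut of the new graph other than the star of $w$ induces a cut of the old graph with no more edges. So if it has at most four edges, then one of its sides is $\{v\}$ or $\{v,w\}$ for an old vertex $v$. The latter has at least six outgoing or incoming edges, because at most one edge joins $v$ to $w$. Hence the operation preserves the assertion.
\end{proof}

\subsection*{Hyperbolicity and uniqueness of the disks}

Each $E_v$ meets $M$ in a pair of pants. It is incompressible, since its essential simple closed curves have non-zero linking number with $K_n$. Cutting $M$ along these pairs of pants, we obtain the exterior $H$ of $\Gamma$.

The manifold $H$ is a handlebody. To see this, put all edges other than the lower ones in the projection sphere, where they form a connected graph, and push the lower edges slightly below the sphere. The lower edges have disjoint embedded projections, apart from their endpoints. So $H$ consists of a ball and a handlebody, glued along the disks complementary to the plane graph.

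Let $\mu_e\subset\partial H$ be the meridian of an edge $e$. The longitude of $\gamma_v$ also lies on $\partial H$, and we denote it again by $\gamma_v$. In $H_1(H)$, the class of $\gamma_v$ is the sum of the meridians of the two edges entering $v$. Each $\mu_e$ and each $\gamma_v$ is primitive in $H_1(H)$, because it has linking number one with a lane.

By Alexander duality, the linear relations among the classes $\mu_e$ are the coboundaries of $\Gamma$. The support of a non-zero coboundary contains a cut. By Lemma \ref{lemma:cut}, a non-trivial relation with at most four terms is therefore supported exactly on the star of a vertex. Since there are no multiple edges, only the star of $v$ contains both edges entering $v$. We conclude the following.
\begin{itemize}
\item[(H1)] The classes $\mu_e$ and $\gamma_v$ are pairwise distinct, even up to sign.
\item[(H2)] If $\mu_e+\mu_{e'}=\gamma_v$, then $e$ and $e'$ are the two edges entering $v$ or the two edges leaving $v$.
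\end{itemize}

\begin{proof}[Proof of Lemma \ref{lemma:M}]
(i) The manifold $M$ is irreducible, because $H$ is irreducible and the pairs of pants are incompressible. Let $T\subset M$ be an incompressible torus. We may assume that it meets the pairs of pants in curves that are essential in both surfaces. There is at least one such curve, since $H$ is a handlebody. Each of these curves is boundary parallel in its pair of pants, so we may assume that they lie in a collar of $\partial M$.

The curves cut $T$ into incompressible annuli in $H$. Let $R$ be one of them. By (H1), the two components of $\partial R$ are parallel to the same curve $\mu_e$ or $\gamma_v$. Hence they cobound an annulus $R_0\subset\partial H$ that lies in the collar. The torus $R\cup R_0$ bounds an irreducible submanifold of $H$ whose fundamental group injects into the free group $\pi_1(H)$, so this submanifold is a solid torus. The core of $R$ is primitive in $H_1(H)$, so $R$ is parallel to $R_0$.

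Starting with the innermost annuli, we can therefore push $T$ into the collar. Hence $T$ is boundary parallel, and $M$ is atoroidal. As $M$ has more than three boundary tori, it is not Seifert fibered. By Thurston's theorem it is hyperbolic.

(ii) The disks $E'_v$ also give incompressible pairs of pants in $M$. By Theorem \ref{theorem:Adams}, we may assume that both families are totally geodesic. Two distinct members then meet in a union of simple geodesics. None of these is closed, since a thrice-punctured sphere has no simple closed geodesic. None runs into a cusp, since on each cusp all the boundary curves have the same slope. So two distinct members are disjoint.

If $E'_v\neq E_v$, then the pair of pants of $E'_v$ lies in $H$ and gives a relation $\mu_e+\mu_{e'}=\gamma_v$. By (H2), $E'_v$ meets the two edges entering $v$ or the two edges leaving $v$. Hence one of the balls bounded by $E_v\cup E'_v$ meets $K_n$ only in two subarcs of these edges, each joining $E_v$ to $E'_v$. This ball contains no disk $E_w$ with $w\neq v$. So it contains no circle $\gamma_w$ and no disk $E'_w$ either, and the balls for different vertices are disjoint.
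\end{proof}

\end{document}
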